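\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\title{All Hierarchic Structures of Primitive Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

A primitive chaos is a system of events and laws in which every sequence of events is realized. Ogasawara built a hierarchy of such systems by repeated coarse graining [arXiv:1503.06685], but all of its levels are isomorphic. Under the same conditions, we determine every hierarchy that coarse graining can produce. A lattice is the lattice of all coarse grainings of a primitive chaos if and only if it can be presented by countably many closed rules on a compact metrizable space. Three events on a Cantor set suffice, and on a Cantor set this number cannot be lowered. Each such lattice, in particular each finite lattice, also occurs as an interval in the hierarchy of any given primitive chaos with thin overlaps. As applications, we characterize the finite hierarchies, the linear hierarchies, and the ordered families of levels that retain the chaotic properties of the original system.

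\section{Introduction}

Ogasawara introduced primitive chaos as a minimal setting for questions of determinism and causality \cite{O2010}.

\begin{definition}
Let $X$ be a set, with nonempty subsets $X_j$ (events) and maps $f_j:X_j\to X$ (laws) labelled by $j\in\Lambda$. The triple $P=(X,\{X_j\},\{f_j\})$ is a primitive chaos if every $u\in\Sigma=\Lambda^{\N}$ is followed by some point $x$, in the sense that
\[
x\in X_{u_0},\quad f_{u_0}(x)\in X_{u_1},\quad f_{u_1}(f_{u_0}(x))\in X_{u_2},\ \ldots.
\]
\end{definition}

Here $\N=\{0,1,\ldots\}$. For a word $w=w_0\cdots w_n$, put $X_w=f_{w_0}^{-1}(\cdots f_{w_n}^{-1}(X)\cdots)$. Throughout the paper, every primitive chaos is assumed to satisfy the standing conditions of \cite{O2015}:
\begin{itemize}
\item[(I)] $\Lambda$ is finite with $m\ge2$ elements, $X=\bigcup_jX_j$ is a metric space, and $\max_{|w|=n}\operatorname{diam}X_w\to0$ as $n\to\infty$.
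\end{itemize}
The remaining conditions of that paper are used only where stated:
\begin{itemize}
\item[(II)] The laws agree on overlaps, and so define a unified map $f:X\to X$. If $i\ne j$ and $x\in X_i\cap X_j$, then $f^n(x)\notin X_i\cap X_j$ for all large $n$.
\end{itemize}
Under (II), the map $f$ is transitive and sensitive, and it has dense periodic points and points of every period \cite{O2012}.

The main result of \cite{O2015} constructs from $P$ a primitive chaos on a decomposition space of $\Sigma$, which again satisfies (I). Iteration gives a hierarchy. However, the new laws are $h^{-1}\circ f_j\circ h$ for a homeomorphism $h$, so each level is a copy of $P$. This leaves open whether coarse graining yields anything new, and how the new systems can be arranged. We therefore consider all coarse grainings together.

\begin{definition}
A primitive chaos $P'=(X',\{X'_j\},\{f'_j\})$ with the same labels is a coarse graining of $P$, written $P\le P'$, if there is a continuous surjection $\pi:X\to X'$ with $\pi(X_j)\subset X'_j$ and $f'_j\circ\pi=\pi\circ f_j$ on $X_j$. The two are isomorphic if $\pi$ is a homeomorphism. The hierarchy $\HH(P)$ is the ordered set of isomorphism classes of coarse grainings of $P$. Its elements are called levels.
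\end{definition}

The least level is $P$, and the greatest is the one-point system. The construction of \cite{O2015} stays at the least level.

As we show below, (I) makes $P$ a self-similar structure in the sense of Kigami \cite{Kig}. These structures go back to Hata \cite{Hata}. Their description by equivalence relations on $\Sigma$ was developed by Bandt and Keller \cite{BK} and Kameyama \cite{Kam}, and recent work constructs them from automata \cite{Bandt} and from similarity schemes \cite{CGIS}. We know of no earlier determination of their lattices of quotients. The model for such a result is the theorem of Gr\"atzer and Schmidt that the congruence lattices of abstract algebras are exactly the algebraic lattices \cite{GS}. That theorem involves no topology. Here the relations must be closed, and the operations are finitely many shrinking embeddings whose images cover a compact space. The appropriate class of lattices turns out to be the following.

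\begin{definition}
Let $M$ be a compact metrizable space. A rule is a closed set $\Gamma\subset M^n\times M$ with $n\ge0$. A set $C\subset M$ obeys it if $(x_1,\ldots,x_n,y)\in\Gamma$ and $x_1,\ldots,x_n\in C$ imply $y\in C$. An ordered set is compactly presented if it is isomorphic to the family of all closed subsets of some $M$ that obey a given countable set of rules, ordered by inclusion.
\end{definition}

We call $P$ \emph{thin} if no $X_w$ is contained in $O=\bigcup_{i\ne j}X_i\cap X_j$. This is Kigami's minimality \cite[Section 1.3]{Kig}, and it follows from (II). Our main result is as follows.

\begin{theorem}\label{main}
For an ordered set $L$ with at least two elements, the following are equivalent.
\begin{itemize}
\item[(a)] $L\cong\HH(P)$ for some primitive chaos $P$.
\item[(b)] For each $m\ge3$, $L\cong\HH(P)$ for some $P$ with $m$ events such that every level except the greatest is carried by a Cantor set.
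\item[(c)] For every thin $P$, $L$ is isomorphic to an interval $[P',P'']$ of $\HH(P)$ consisting of thin levels.
\item[(d)] $L$ is compactly presented.
\end{itemize}
\end{theorem}

Section 2 proves the theorem. The idea of colouring pairs of points and enforcing relations among the colours by transitivity comes from the lattice representations of J\'onsson \cite{Jon} and Pudl\'ak \cite{Pud}. Our task is to carry it out for compact families of colours inside a self-similar space, and to exclude every unwanted coarse graining. Section 3 derives consequences.

\section{Hierarchic Structures of Primitive Chaos}

Let us begin by translating the problem into the sequence space. We write $\sigma$ for the shift, $u|n$ for the first $n$ letters of $u$, and $[w]$ for the cylinder of a word $w$. By (I), each $u\in\Sigma$ is followed by exactly one point $g(u)$. As in \cite{O2015}, the map $g:\Sigma\to X$ is onto because the events cover $X$, and continuous because $g([w])\subset X_w$. Put
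\[
R_P=\{(u,v):g(u)=g(v)\}.
\]
A \emph{congruence} is a closed equivalence relation $R$ on $\Sigma$ such that $(u,v)\in R\Leftrightarrow(ju,jv)\in R$ for all $j\in\Lambda$. The next proposition connects primitive chaos with the known description of self-similar structures \cite{BK,Kam,Bandt}.

\begin{proposition}\label{dict}
Each event $X_j$ is compact, and each $f_j$ is a homeomorphism onto $X$. Its inverse $F_j$ satisfies $F_j(g(u))=g(ju)$. The assignment $P\mapsto R_P$ is a bijection from isomorphism classes onto congruences, and $P\le P'$ if and only if $R_P\subset R_{P'}$.
\end{proposition}

\begin{proof}
Clearly $f_j(g(ju))=g(u)$. Conversely, if $x\in X_j$ and $f_j(x)=g(u)$, then $x$ follows $ju$, so $x=g(ju)$. Hence $X_j=g([j])$, and $f_j$ is a bijection with the stated inverse. Since $g$ is a quotient map, $F_j$ is continuous, and by compactness it is a homeomorphism onto $X_j$.

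If $\pi$ witnesses $P\le P'$, then $\pi(g(u))$ follows $u$. Thus $\pi\circ g=g'$ and $R_P\subset R_{P'}$. If $R_P\subset R_{P'}$, the same equation defines a continuous surjection $\pi$ with $\pi\circ F_j=F'_j\circ\pi$. It is injective exactly when $R_P=R_{P'}$.

Finally, suppose that continuous injections $F_j$ of a compact metric space $X$ have images covering $X$, and that the diameters of the sets $F_{w_0}\cdots F_{w_n}(X)$ tend uniformly to zero. Then the sets $F_j(X)$ and maps $F_j^{-1}$ form a primitive chaos, by compactness. For a congruence $R$, this applies to the maps induced by $u\mapsto ju$ on the compact metrizable space $\Sigma/R$. The resulting primitive chaos has congruence $R$.
\end{proof}

In \cite{O2015}, continuity of the laws is derived under the extra assumption that the events are closed. That derivation relies on $g^{-1}(X_j)=[j]$, which fails when events overlap. The proof above needs neither.

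Thus $\HH(P)$ is the lattice of congruences containing $R_P$. Equivalently, it is the lattice of closed equivalence relations $E$ on $X$ that are \emph{invariant}, meaning that $(x,y)\in E\Leftrightarrow(F_jx,F_jy)\in E$ for all $j$.

Every interval $[R',R'']$ of congruences is compactly presented. Indeed, take $M=R''$. Containing $R'$, symmetry, transitivity, and adding or deleting a common first letter are all expressed by rules. Since the full shift is thin, each of (a), (b), (c) implies (d). Also (b) implies (a). It remains to derive (c) and (b) from (d).

Let us first put a presentation into a normal form. Set $K=\{0,1\}^{\N}$.

\begin{lemma}\label{normal}
If $L$ is compactly presented, there are a closed set $\Theta\subset K^3$ and points $\bot,\top\in K$ with the following properties. The ordered set $L$ is isomorphic to the family $\LL$ of closed sets $C\subset K$ that contain $\bot$ and satisfy
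\begin{equation}\label{theta}
k_3\in C\iff k_1,k_2\in C\qquad\text{for all }(k_1,k_2,k_3)\in\Theta.
\end{equation}
The only member of $\LL$ containing $\top$ is $K$.
\end{lemma}

\begin{proof}
Let $L$ be presented by rules $\Gamma_1,\Gamma_2,\ldots$ on $M$. Let $\mathcal F$ be the compact metrizable space of closed subsets of $M$, with the Vietoris topology and with $\emptyset$ isolated. Define compact subsets of $\mathcal F^3$ by
\begin{align*}
\Theta_0&=\{(A,B,A\cup B):A,B\in\mathcal F\},\\
\Theta_i&=\{(A\cup\{y\},A\cup\{y\},A):A=\{x_1,\ldots,x_n\},\ (x_1,\ldots,x_n,y)\in\Gamma_i\}.
\end{align*}
A closed family $\mathcal C\subset\mathcal F$ containing $\emptyset$ satisfies (\ref{theta}) for $\Theta_0$ exactly when it is stable under finite unions and closed subsets. In that case the closure $B$ of $\bigcup\mathcal C$ is a limit of finite subsets of $\bigcup\mathcal C$, so $\mathcal C=\{A\in\mathcal F:A\subset B\}$. Conversely, every family of this form is closed and stable. It satisfies (\ref{theta}) for $\Theta_i$ exactly when $B$ obeys $\Gamma_i$.

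Let $M'$ be the one-point compactification of $\mathcal F\times\N$. Let $\Theta'$ consist of the copy of $\Theta_i$ in $(\mathcal F\times\{i\})^3$ for each $i$, all triples $((A,i),(A,i),(A,i+1))$, and $(\infty,\infty,\infty)$. This set is closed. The closed sets that contain $(\emptyset,0)$ and satisfy (\ref{theta}) for $\Theta'$ are the sets $\{(A,i):A\subset B\}\cup\{\infty\}$, where $B$ obeys all the rules. Only $M'$ itself contains $(M,0)$.

Choose a continuous surjection $K\to M'$, and let $\Theta$ be the preimage of $\Theta'\cup\{(x,x,x):x\in M'\}$. The added triples force every solution of (\ref{theta}) to be a union of fibres. Take $\bot$ above $(\emptyset,0)$ and $\top$ above $(M,0)$.
\end{proof}

Fix these data. Let $C_0$ be the least member of $\LL$; it differs from $K$ because $|L|\ge2$. We regard the points of $K$ as colours, and we now express (\ref{theta}) through transitivity.

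Let $Z$ be the disjoint union of six compact spaces of triples:
\[
Z_0=K^3,\qquad Z_1,Z_2,Z_3,Z_5\ \text{copies of }\Theta,\qquad Z_4=\{(\top,\top,\top)\}.
\]
To $z=(k_1,k_2,k_3)\in Z_t$ we attach a set $S(z)$ of words whose pairs are coloured. If $t\le4$, then $S(z)=\{1,2\}$. Its pair has colour $k_t$ for $t=1,2,3$, and colour $k_1$ for $t=0,4$. If $t=5$, then $S(z)=\{11,12,21,22\}$, with the colours
\[
\begin{array}{c|c}
\text{pairs}&\text{colour}\\ \hline
\{11,12\},\ \{21,22\}&k_1\\
\{12,21\}&k_2\\
\{11,21\},\ \{11,22\},\ \{12,22\}&k_3
\end{array}
\]
For $C\in\LL$, write $\alpha\sim_{C,z}\beta$ if $\alpha=\beta$ or the colour of $\{\alpha,\beta\}$ lies in $C$. This is an equivalence relation on $S(z)$. Indeed, for $t=5$, (\ref{theta}) shows that $C$ contains all three colours, only $k_1$, only $k_2$, or none.

A \emph{link} $(t,e,\alpha,\beta)$ consists of an index $t\le4$, a continuous injection $e:Z_t\to Z_{t'}$, and two distinct words $\alpha,\beta\in S(e(z))$. We use exactly the following eleven links:
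\begin{itemize}
\item for each of the six pairs $\{\alpha,\beta\}$ in the table, the identity $Z_i\to Z_5$, where the pair is in row $i$;
\item for $i=1,2,3$, the map $Z_i\to Z_0$ that permutes the coordinates cyclically to put $k_i$ first;
\item the inclusion $Z_4\to Z_0$;
\item the map $(k_1,k_2,k_3)\mapsto(k_1,T(k_2,k_3))$ of $Z_0$, where $T$ is the binary odometer acting on the interleaved digits of $k_2$ and $k_3$.
\end{itemize}
In the last three cases, $(\alpha,\beta)=(1,2)$. Every link preserves colour: $\{1,2\}$ at $z$ has the same colour as $\{\alpha,\beta\}$ at $e(z)$.

\begin{lemma}\label{scheme}
Let $\approx_z$ be an equivalence relation on $S(z)$ for each $z\in Z$. Suppose that $\{z\in Z_0:1\approx_z2\}$ is closed and contains $(\bot,\bot,\bot)$, and that $1\approx_z2\Leftrightarrow\alpha\approx_{e(z)}\beta$ for every link and every $z$ in its domain. Then there is $C\in\LL$ such that $\approx_z$ equals $\sim_{C,z}$ for all $z$.
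\end{lemma}

\begin{proof}
Every orbit of $T$ is dense. Hence the given closed subset of $Z_0$ has the form $C\times K^2$, with $C$ closed and $\bot\in C$. The other links now show, first for $Z_1,\ldots,Z_4$ and then for $Z_5$, that two distinct words are equivalent exactly when their colour lies in $C$. Let $z\in Z_5$. If $k_1,k_2\in C$, then $11\approx_z12\approx_z21$, so $k_3\in C$. If $k_3\in C$, then $21\approx_z11\approx_z22\approx_z12$, so $k_1,k_2\in C$.
\end{proof}

Next, let us transfer the colours to a sequence space whose alphabet contains $1$ and $2$. Suppose that $z\mapsto c_z$ is a continuous map $Z\to\Sigma$ such that, for all words $w,w'$,
\begin{equation}\label{indep}
wc_z=w'c_{z'}\ \Longrightarrow\ w=w'\text{ and }z=z'.
\end{equation}
A \emph{cluster} is a set $\{w\alpha c_z:\alpha\in S(z)\}$, with its pairs coloured as in $S(z)$. For $z\in Z_5$ and $w$ not ending in $1$ or $2$ (possibly empty), we also count $\{w1c_z,w2c_z\}$ as a cluster, of colour $k_1$. By (\ref{indep}), distinct clusters are disjoint. Adding or deleting a common prefix takes a coloured pair to a pair of the same colour, because $\{11,12\}$ and $\{21,22\}$ both have colour $k_1$. For $C\in\LL$, put
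\[
Q_C=\{(u,v):u=v,\text{ or }\{u,v\}\text{ has a colour in }C\}.
\]
This is an equivalence relation, and $C\mapsto Q_C$ is an order embedding. The pairs in $Q_C$ with different first letters form a compact set, while pairs with longer and longer common prefixes accumulate only on the diagonal. Hence $Q_C$ is closed, and it is a congruence.

To place such clusters in a given system, we use Mycielski's theorem \cite{Myc}: for a meagre binary relation on a nonempty perfect Polish space, there is a Cantor set in which no two distinct points are related.

\begin{lemma}\label{generic}
Let $P$ be thin. There are a set $G\subset\Sigma$, stable under $\sigma$ and under prefixing, whose points are singleton $R_P$-classes, and a Cantor set $D\subset G$ such that $\sigma^nc=\sigma^{n'}c'$ with $c,c'\in D$ implies $n=n'$ and $c=c'$.
\end{lemma}

\begin{proof}
Since $g([w])=X_w$, the closed set $\Omega=g^{-1}(O)$ is nowhere dense. The maps $u\mapsto w\sigma^nu$ are continuous and open. Therefore
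\[
G=\{u:w\sigma^nu\notin\Omega\text{ for all }w,n\}
\]
is a dense $G_\delta$ set with the required stability. If $(u,v)\in R_P$ and $u\ne v$, deleting the common prefix gives $\sigma^nu\in\Omega$ for some $n$, so $u\notin G$. Each set $\{(u,v):\sigma^nu=\sigma^{n'}v\}$ is closed and nowhere dense. Apply Mycielski's theorem to their union, on $G$ with its countably many eventually periodic points removed.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(c)]
Let $\Lambda=\{1,\ldots,m\}$. Choose an embedding $z\mapsto c_z$ of $Z$ in $D$; it satisfies (\ref{indep}). For the links $\lambda$, choose words $p_\lambda$ beginning with $1$ and $q_\lambda$ beginning with $2$, all distinct and of the same length. For $\lambda=(t,e,\alpha,\beta)$, $z\in Z_t$ and any word $w$, set
\[
\varphi(wp_\lambda1c_z)=wq_\lambda\alpha c_{e(z)},\qquad
\varphi(wp_\lambda2c_z)=wq_\lambda\beta c_{e(z)}.
\]
Let $\varphi$ fix all other sequences. Thus $\varphi$ maps certain source clusters into target clusters and preserves their colours. A target is never a source, so $\varphi^2=\varphi$. Each target has only one source, since it determines $w$, $\lambda$ and $z$. Define
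\[
R_C=R_P\cup\{(u,v):(\varphi u,\varphi v)\in Q_C\}.
\]
The second set is an equivalence relation whose nontrivial classes lie in $G$. Hence the union is an equivalence relation.

The second set consists of $Q_C$, the pairs
\[
(wp_\lambda ic_z,\ wq_\lambda\gamma c_{e(z)})\quad\text{with}\quad
\gamma\sim_{C,e(z)}\begin{cases}\alpha&(i=1),\\ \beta&(i=2),\end{cases}
\]
and their reverses. The longest common prefix of such a pair is $w$. The condition on it is independent of $w$ and closed in $z$. As for $Q_C$, it follows that $R_C$ is a congruence. Moreover $R_C\cap Q_K=Q_C$, so $C\mapsto R_C$ is an order embedding.

Now let $E$ be a congruence with $R_{C_0}\subset E\subset R_K$. Then $(u,\varphi u)\in E$ for all $u$. Define $\alpha\approx_z\beta$ by $(\alpha c_z,\beta c_z)\in E$. Prefixing $p_\lambda$, applying $\varphi$ and deleting $q_\lambda$ shows that these relations respect every link. By Lemma \ref{scheme}, $E\cap Q_K=Q_C$ for some $C\in\LL$. For $(u,v)\in R_K\setminus R_P$ we obtain
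\[
(u,v)\in E\iff(\varphi u,\varphi v)\in E\iff(\varphi u,\varphi v)\in Q_C.
\]
Thus $E=R_C$, and $[R_{C_0},R_K]\cong L$.

Finally, the sequences that are $R_K$-related to a sequence with a different first letter lie in the union of $\Omega$ and finitely many sets $wD$. The set $D$ contains no cylinder, since its points have distinct tails. So this union is nowhere dense, and every level of the interval is thin.
\end{proof}

For (b), we must also remove all levels outside the desired lattice. We do this by building into one law enough maps that any unwanted identification collapses the whole space.

Take the alphabet $\{0,1,2\}$ and the Cantor set
\[
Y=\{u\in\{0,1,2\}^{\N}:\text{the word }20\text{ does not occur in }u\}.
\]
For $z\in Z_t$, let $b_0,b_1,\ldots$ be the interleaved digits of its three coordinates, and put
\[
c_z=1\,0^{t+4}\,(1\,0\,b_0\,0)(1\,0\,b_1\,0)\cdots,\qquad\mu=0^{10}.
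\]
The first run of zeros in $c_z$ has length between $4$ and $9$, and all later runs have length $1$ or $3$. This gives (\ref{indep}). Every cluster meeting $Y$ lies in $Y$, and from now on we restrict the relations $Q_C$ to $Y$.

The \emph{pattern} $\bar u$ of $u$ is obtained by replacing each $2$ by $1$. We use three facts.
\begin{itemize}
\item[(F1)] The only point of $Y$ with pattern $c_z$ is $c_z$, because each $1$ in $c_z$ is followed by $0$.
\item[(F2)] The points of a coloured pair have the same pattern. If their first letters differ, this pattern is $1c_z$ or $11c_z$ for some $z$.
\item[(F3)] If $p$ ends in $\mu$, then $[p]\cap Y$ is a union of $Q_K$-classes. Indeed, by (F2), the tails of a coloured pair from their first difference onward begin with a nonzero letter and contain no $\mu$.
\end{itemize}

\begin{lemma}\label{sep}
If $C\in\LL$ and $(u,v)\in Y^2\setminus Q_C$, then some clopen union of $Q_C$-classes contains $u$ but not $v$.
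\end{lemma}

\begin{proof}
Let $W=\{x\in Y:\bar x=\bar u\}$. If $\bar u$ has a tail $c_z$, then $W$ is finite by (F1). Otherwise $Q_C$ is trivial on $W$. In either case there is a clopen set $V$, containing $u$ but not $v$, such that $V\cap W$ is a union of $Q_C$-classes. Put $V_n=\{x\in V:\bar x|n=\bar u|n\}$. If no $V_n$ were a union of classes, (F2) would give pairs $(x^n,y^n)\in Q_C$ with $x^n\in V_n$ and $y^n\notin V$. A limit of these pairs would be a related pair in $W$ separated by $V$, a contradiction.
\end{proof}

Call an injection $H:Y\to Y$ \emph{admissible} if $H(u)|n$ depends only on $u|n$ for every $n$, and
\[
(u,v)\in Q_C\iff(Hu,Hv)\in Q_C\qquad\text{for all }C\in\LL\setminus\{K\}.
\]
Call a clopen set $U\subset Y$ \emph{saturated} if it is a union of $Q_C$-classes for every $C\in\LL\setminus\{K\}$. For such a set, choose $N$ so that membership in $U$ depends on the first $N$ letters. For distinct words $p,q$ of equal length that do not contain $20$, define
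\begin{equation}\label{split}
H_{U,p,q}(u)=\begin{cases}1^Np\,1\mu\,u&(u\in U),\\ 1^Nq\,1\mu\,u&(u\notin U).\end{cases}
\end{equation}
This map is admissible. A pair on one side of $U$ merely receives a common prefix. A pair separated by $U$ is unrelated, and so is its image, by (F3).

These maps will detect unwanted identifications. The next ones implement the links.

\begin{lemma}\label{link}
For each link $(t,e,\alpha,\beta)$ there is an admissible map $H$ such that, for all $z\in Z_t$,
\[
H(1c_z)=1^{20}\alpha c_{e(z)},\qquad H(2c_z)=1^{20}\beta c_{e(z)}.
\]
\end{lemma}

\begin{proof}
These formulas define an injection $h$ on the compact set $A=\{1c_z,2c_z:z\in Z_t\}$. For every link, the $r$th interleaved digit of $e(z)$ depends only on $b_0,\ldots,b_{r+2}$. The delay of twenty letters therefore ensures that $h(a)|n$ depends only on $a|n$.

By (F1), any point of $Y$ sharing its pattern with a point of $A$ belongs to $A$. Hence, for $u\in Y\setminus A$, there is a largest $n=n(u)$ such that $\bar u|n=\bar a|n$ for some $a\in A$. If $n\ge1$, choose $a$ with $a_0=u_0$. The word $p(u)=h(a)|n$ does not depend on this choice. Define
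\[
H(u)=h(u)\quad(u\in A),\qquad H(u)=p(u)\,1\mu\,u\quad(u\notin A).
\]
The word $\mu$ does not occur in $h(a)$. For $u\notin A$, its first occurrence in $H(u)$ is the displayed one, which determines $p(u)$ and $u$. So $H$ is an injection of $Y$ into $Y$.

Put $n(u)=\infty$ on $A$, and suppose that $u|k=v|k$ with $k\ge1$. If $n(u)\ge k$, then $n(v)\ge k$, and both images begin with the same word $h(a)|k$. Otherwise $n(u)=n(v)$ and $p(u)=p(v)$. In both cases $H(u)|k=H(v)|k$.

It remains to compare colours. On $A$, the images of $ic_z$ and $i'c_{z'}$ have the same pattern only if $z=z'$, and the link preserves colour. This settles pairs within $A$.

Let $\{u,v\}$ be coloured, with $u\notin A$. Then $v\notin A$ and $n(u)=n(v)$. If $u_0=v_0$ or $n(u)\le20$, then $p(u)=p(v)$. In the remaining case, $\bar u$ begins with $110^{t+4}1$, and (F2) forces $\bar u=1c_z$ with $z\in Z_t$. This contradicts $u\notin A$. Thus $H$ adds a common prefix to the pair and preserves its colour.

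Conversely, let $\{Hu,Hv\}$ be coloured, with $u\notin A$. By (F3), $Hv$ begins with $p(u)1\mu$. Hence $Hv=p(u)1\mu v$, and $\{u,v\}$ has the same colour.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(b)]
List the countably many maps (\ref{split}) and the eleven maps of Lemma \ref{link} as $H_1,H_2,\ldots$. Define $H(1^i\mu u)=1^i\mu H_i(u)$ for $i\ge1$, and let $H$ fix all other points of $Y$. The cylinders $[1^i\mu]$ are disjoint, and $H$ preserves their defining prefixes. Together with (F3), this shows that $H$ is admissible. Put
\[
F_0(u)=0u,\qquad F_1(u)=1u,\qquad
F_2(u)=\begin{cases}2u&(u_0\ne0),\\ 10\,H(\sigma u)&(u_0=0).\end{cases}
\]
These are continuous injections of $Y$ whose images cover $Y$. The first letter of $F_iF_j(u)$ depends only on $i$ and $j$. Each $F_j$ maps a cylinder of length $n\ge1$ into a cylinder of length $n+1$. Hence the $F_j$ define a primitive chaos on $Y$, as in the proof of Proposition \ref{dict}.

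For $C\ne K$, the relation $Q_C$ is invariant. Only $F_2$ needs checking. If both points or neither begin with $0$, the claim follows from admissibility and invariance under prefixing. If exactly one begins with $0$, then the two points have different patterns, and so do their images.

Let $E\ne Y^2$ be any closed invariant equivalence relation containing $Q_{C_0}$. Whenever $wu,wv\in Y$, invariance gives $(u,v)\in E\Leftrightarrow(wu,wv)\in E$. Since $F_2(01^i\mu u)=101^i\mu H_i(u)$, it follows that
\begin{equation}\label{inv}
(u,v)\in E\iff(H_iu,H_iv)\in E\qquad\text{for all }i.
\end{equation}
No pair $(u,v)\in E$ is separated by a saturated set. Otherwise (\ref{split}) and (\ref{inv}) would put all the pairs $(p1\mu u,q1\mu v)$ in $E$, and these are dense in $Y^2$.

Lemma \ref{sep}, with $C=K$, therefore gives $E\subset Q_K$. By (\ref{inv}) and Lemma \ref{link}, the relations induced by $E$ on the sets $S(z)$ respect the links. Lemma \ref{scheme} yields $E=Q_C$ for some $C\in\LL$.

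To exclude $C=K$, consider the clopen set
\[
U=\{x\in Y:x_0=1,\ \bar x\text{ begins with }110^81\}.
\]
By (F1) and (F2), the only coloured pair that it separates is $\{1c_z,2c_z\}$ with $z\in Z_4$. This pair has colour $\top$, so $U$ is saturated. Consequently the pair is not in $E$, and $C\ne K$.

The closed invariant equivalence relations containing $Q_{C_0}$ are thus exactly $Y^2$ and the $Q_C$ with $C\ne K$. The primitive chaos on $Y/Q_{C_0}$ therefore has hierarchy $L$. Each space $Y/Q_C$ with $C\ne K$ is compact and metrizable, and it is totally disconnected by Lemma \ref{sep}. It is perfect, since it is nondegenerate and is covered by arbitrarily small copies of itself. Hence it is a Cantor set.

For $m>3$, add the maps $F_0^2,\ldots,F_0^{m-2}$. This preserves (I) and does not change the invariant relations. The proof of Theorem \ref{main} is complete.
\end{proof}

\section{Properties}

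Let us apply the theorem to familiar classes of ordered sets.

\begin{corollary}\label{cor}
Every algebraic lattice with countably many compact elements is the hierarchy of a primitive chaos. A nonempty finite ordered set is such a hierarchy if and only if it is a lattice. A chain is such a hierarchy if and only if it is a complete lattice and order-embeds in $\mathbb R$.
\end{corollary}

\begin{proof}
The one-element lattice is the hierarchy of a point. An algebraic lattice is the lattice of ideals of its join-semilattice $S$ of compact elements. If $S$ is countable, let $M=S\cup\{\infty\}$ be the one-point compactification of the discrete set $S$. Require the points $\infty$ and $\min S$, and use a one-element rule $\{(a,b,c)\}$ for each inequality $c\le a\vee b$ in $S$. The closed sets obeying these rules are the ideals with $\infty$ added. Every hierarchy is a complete lattice, so the finite case follows as well.

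Let $U_0,U_1,\ldots$ be a base of $\Sigma^2$. The map
\begin{equation}\label{embed}
R\mapsto I(R)=\{n:R\cap U_n\ne\emptyset\}
\end{equation}
order-embeds any hierarchy in the power set of $\N$. If the hierarchy is a chain, $R\mapsto\sum_{n\in I(R)}2^{-n}$ embeds it in $\mathbb R$.

Conversely, let $L\subset\mathbb R$ be a complete lattice in the induced order. With its order topology, $L$ is compact Hausdorff and is a continuous image of a separable metric space, so it is metrizable. Require $\min L$ and use the rule $\{(x,y):y\le x\}$. The resulting closed sets are the intervals $[\min L,x]$, which form a copy of $L$.
\end{proof}

Thus a hierarchy can have exactly $n$ levels, or be the interval $[0,1]$, which is not algebraic. Definition 3 also covers the lattice of closed subgroups of any compact metrizable group.

The case $n=2$ gives a primitive chaos on a Cantor set whose only proper coarse graining is a point, an analogue of the prime flows of \cite{FKS}. Consequently, under (I) alone, no procedure can always produce a new nondegenerate level.

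The bound $m\ge3$ in Theorem \ref{main}(b) is sharp. By Hata's criterion, a self-similar structure is connected if and only if the graph joining $i$ to $j$ when $X_i\cap X_j\ne\emptyset$ is connected \cite{Hata}, \cite[Section 1.6]{Kig}. Two events on a Cantor set must therefore be disjoint. Then $R_P$ is the diagonal and $P$ is the full shift, whose hierarchy is infinite by Theorem \ref{main}(c).

Next, let us show that under (II) proper coarse graining can be repeated without end, and without losing the chaotic properties.

\begin{theorem}\label{chaos}
Let $P$ satisfy {\rm(II)}. Then $P$ is thin. Moreover, $\HH(P)$ has an interval $[P,P']$, isomorphic to the lattice of closed subsets of a Cantor set, all of whose levels satisfy {\rm(II)}. An ordered set embeds in the set of levels satisfying {\rm(II)} if and only if it embeds in the power set of $\N$.
\end{theorem}

\begin{proof}
If $X_w\subset O$ for a nonempty word $w$, then the periodic point $g(www\cdots)$ lies in some $X_i\cap X_j$ with $i\ne j$. This contradicts (II), so $P$ is thin. Take $\Lambda=\{1,\ldots,m\}$, and $G,D$ as in Lemma \ref{generic}. For closed $A\subset D$, put
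\[
R^A=R_P\cup\{(wic,wjc):w\text{ a word},\ i,j\in\{1,2\},\ c\in A\}.
\]
The new classes are disjoint pairs in $G$, and those with different first letters form a compact family. Hence $R^A$ is a congruence. Any congruence $E$ between $R_P$ and $R^D$ equals $R^A$ for the closed set $A=\{c\in D:(1c,2c)\in E\}$. This identifies the interval.

The laws of a primitive chaos agree on overlaps exactly when its congruence is preserved by $\sigma\times\sigma$. This property passes from $R_P$ to $R^A$.

For $i\ne j$, the $R^A$-class of $u$ lies in both events $i$ and $j$ exactly when either $g(u)\in X_i\cap X_j$, or $\{i,j\}=\{1,2\}$ and $u\in1A\cup2A$. In the first case $u\notin G$, so no shift of $u$ lies in $G$. The orbit therefore avoids $1A\cup2A$, and it eventually stays outside the overlap by (II) for $P$. In the second case, each $\sigma^nu$ with $n\ge1$ lies in $G$ and, by Lemma \ref{generic}, outside $1D\cup2D$. The orbit never returns to the overlap. Thus every $R^A$ satisfies (II).

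Choose distinct points $c^n\in D$ converging to a further point $c^\infty$. The map $I\mapsto\{c^\infty\}\cup\{c^n:n\in I\}$ embeds the power set of $\N$ in the closed subsets of $D$. The converse follows from (\ref{embed}).
\end{proof}

In particular, every such $P$ begins an infinite strictly increasing tower of levels satisfying (II). It also has a chain of such levels ordered like $\mathbb R$, and continuum many pairwise incomparable ones.

Lastly, compact presentability is stronger than the two evident necessary conditions, namely completeness and embeddability in the power set of $\N$.

\begin{proposition}
Some countable complete lattice is not the hierarchy of any primitive chaos.
\end{proposition}

\begin{proof}
The closed sets obeying a countable set of rules on $M$ form a $G_\delta$ subset of the hyperspace of $M$. Indeed, for each rule $\Gamma$ and integer $r\ge1$, consider the sets $C$ for which some $(x_1,\ldots,x_n,y)\in\Gamma$ has all $x_i\in C$ and $d(y,C)\ge1/r$. They form a closed family. Meets in the presented lattice are intersections, and a decreasing sequence of compact sets converges to its intersection. Suppose that the lattice is nontrivial and that every element below the top is the meet of a strictly decreasing sequence. Then these elements form a nonempty Polish space without isolated points, so there are uncountably many.

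Now order the finite sequences of positive integers as follows: $s\le t$ if $s$ is empty, or if $s=rn$ and $t=rn'r'$ for sequences $r,r'$ and integers $n'\le n$. The elements below any $t$ form a chain in which every nonempty subset has a greatest element. Hence all nonempty meets exist, and adding a top gives a countable complete lattice. Each sequence $s$ is the meet of $s1>s2>\cdots$. This lattice is therefore not compactly presented.
\end{proof}

\section{Conclusions}

Under the conditions of \cite{O2015}, the coarse grainings of a primitive chaos form a complete lattice, and the hierarchy constructed there occupies only its least element. The lattices that arise are exactly the compactly presented ones. Each nontrivial one is the whole hierarchy of a system with three events on a Cantor set, and an interval in the hierarchy of every thin system. By Proposition \ref{dict}, this also determines the lattices of quotients of self-similar structures.

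Whether new levels can be produced indefinitely depends on the overlaps. Under (I) alone, the process can stop after any prescribed finite number of steps. Under (II), it can be continued along every ordered set allowed by (\ref{embed}), with the chaotic properties retained at each level.

For two events, Theorem \ref{main}(c) realizes every compactly presented lattice as an interval, for instance above the tent map. We have not decided whether each is also a whole hierarchy with two events. Apart from the full shift, such a system would have to be connected.

\end{document}
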